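# The radial branches of the supercritical Lin–Ni–Takagi problem turn if and only if $p<p_{JL}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N\ge3$ and $p>1$, and let $\mathbb B\subset\mathbb R^N$ be the unit ball. We study regular radial solutions of
$$\Delta U+\lambda(U^p-U)=0,\quad U>0\ \text{ in }\mathbb B,\qquad \partial_\nu U=0\ \text{ on }\partial\mathbb B,\tag{1}$$
where $\lambda=\varepsilon^{-2}$. A solution has *type $n$* if $U-1$ has exactly $n$ zeros in the radial variable. Let $j_{\alpha,n}$ be the $n$-th positive zero of $J_\alpha$, and put
$$\bar\lambda_n=\frac{j_{N/2,n}^2}{p-1},\qquad p_S=\frac{N+2}{N-2},\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}}\quad(N\ge11),$$
with $p_{JL}=\infty$ for $N\le10$.

### Known results

**Theorem** (Miyamoto [1, Theorems A and B]). *Let $p>p_S$. The solutions of type $n$, together with $(\bar\lambda_n,1)$, form a curve $\lambda=\lambda_n(\gamma)$ parametrized by $\gamma=U(0)\in(0,\infty)$. It satisfies $\lambda_n(0+)=\infty$, $\lambda_n(1)=\bar\lambda_n$ and $\lambda_n(\infty)=\lambda_n^*$, where $\lambda_n^*$ is the parameter of the $n$-th singular solution and $\lambda_n^*\to\infty$. If $p<p_{JL}$, then $\lambda_n$ oscillates infinitely often around $\lambda_n^*$.*

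This leaves the shape of the branches undetermined for $p\ge p_{JL}$. Casteras and Földes [2] proved that the singular solutions have finite radial Morse index for $p>p_{JL}$, which they presented as evidence of non-oscillation.

For $U(0)<1$ and $\lambda>\bar\lambda_n$, existence holds for all $p>1$, by Bonheure–Noris–Weth [3] for $n=1$ and Bonheure–Grumiau–Troestler [4] in general. The uniqueness and nondegeneracy results I know of are perturbative or generic. They hold near the bifurcation points [4], for $n=1$ and small $\gamma$ [1], for monotone solutions with $p$ large [5], or for generic radii [6]. Global monotonicity is known for $N=1$, where it is the monotonicity of a period function [7].

### New results

Nondegeneracy and the Morse index always refer to the space of radial functions.

**Theorem 1.** *Let $N\ge3$, $p>1$ and $n\ge1$. Problem (1) has a solution of type $n$ with $U(0)<1$ if and only if $\lambda>\bar\lambda_n$. This solution is unique and nondegenerate, and has Morse index $n$. Moreover $\lambda_n'(\gamma)<0$ on $(0,1)$.*

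In particular, the increasing solution of [3] is unique, and the sufficient condition for its existence found there is also necessary.

**Theorem 2.** *Let $N\ge11$, $p\ge p_{JL}$ and $n\ge1$. Every solution of type $n$ with $U(0)>1$ is nondegenerate and has Morse index $n+1$. Moreover $\lambda_n'(\gamma)<0$ on $(1,\infty)$.*

Combining these with Miyamoto's theorem gives a sharp dichotomy.

**Corollary.** *Let $p>p_S$. Each branch is free of turning points if and only if $p\ge p_{JL}$. In that case (1) has exactly one solution of type $n$ when $\lambda>\lambda_n^*$ and $\lambda\ne\bar\lambda_n$, and none otherwise. The number of nonconstant radial solutions is then exactly*
$$\#\{n:\ \lambda>\lambda_n^*,\ \lambda\neq\bar\lambda_n\}.$$

The proofs use classical tools: Prüfer angles, Riccati comparison, Sturm's reflection of consecutive arches, Sonine's energy, and the usual Hardy-type comparison with a singular function. Coefficients of displayed polynomials are exact decimals. Apart from evaluations of elementary functions, the only numerical inputs are five tabulated Bessel zeros.

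## 2. Reduction to a phase estimate

Put $m=N-1$, $\nu=(N-2)/2$, $q=p/(p-1)$, $\mu=m/r$ and $f(u)=(u^p-u)/(p-1)$. For $\gamma\ne1$, let $u$ solve
$$u''+\mu u'+f(u)=0,\qquad u(0)=\gamma,\quad u'(0)=0 .$$
A dot denotes $r\,d/dr$. Throughout,
$$v=u-1,\quad w=\partial_\gamma u,\quad \theta=f'(u)-1,\quad H=u^{p-1}=1+\frac\theta q,\quad \sigma=-\frac{pu'}u,\quad \Gamma=f'(u)-\frac{f(u)}v .$$
Other auxiliary letters may be reused in different sections. Both $\theta$ and $\Gamma$ have the sign of $v$, and
$$\theta'=-H\sigma,\qquad \sigma'=\theta-\mu\sigma+\sigma^2/p,\qquad w''+\mu w'+(1+\theta)w=0.\tag2$$

The energy $u'^2/2+\int_1^uf$ is nonincreasing. So for $\gamma<1$ the solution is bounded, satisfies $u\ge\gamma$, and oscillates about $1$ by Sturm's theorem. For $\gamma>1$ and $p>p_S$, positivity and oscillation are proved in [1].

The critical points $0=r_0^{\rm c}<r_1<r_2<\cdots$ are nondegenerate and alternate with the zeros of $v$. The solutions of type $n$ are $U(x)=u(r_n|x|)$, with
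$$\lambda_n=\frac{r_n^2}{p-1},\qquad \frac{dr_n}{d\gamma}=\frac{w'(r_n)}{f(u(r_n))}.\tag3$$
By continuous dependence, $r_n\to j_{N/2,n}$ as $\gamma\to1$ and $r_n\to\infty$ as $\gamma\to0$.

Let $\varphi$ be the continuous polar angle of $(w,-w')$ with $\varphi(0)=0$. By Sturm–Liouville theory, $(i-1)\pi<\varphi(r_n)<i\pi$ means that $U$ is nondegenerate with index $i$. The sign of $f(u(r_n))$ is $(-1)^n\operatorname{sgn}(\gamma-1)$. By (3), the theorems therefore follow from
$$(n-1)\pi<\varphi(r_n)<n\pi\qquad(\gamma<1),\tag4$$
$$n\pi<\varphi(r_n)<(n+1)\pi\qquad(\gamma>1,\ p\ge p_{JL}).\tag5$$

The identity $[r^m(u''w-u'w')]'=mr^{m-2}u'w$ shows that $w$ vanishes between any two consecutive critical points of $u$. This proves the lower bound in (4).

## 3. From one minimum to the next

**Proposition 3.** *Let $N\ge3$ and $p>1$. Let $a\ge0$ be a local minimum point of $u$, and let $b<c$ be the next two critical points. If $\varphi(a)\le i\pi$ with $i$ an integer, then $\varphi(b)<(i+1)\pi$ and $\varphi(c)<(i+2)\pi$.*

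Iterating from $a=0$ gives the upper bound in (4), and hence Theorem 1. The rest of this section proves the proposition.

### Step 1. A dual equation

The function $\eta=r^m(uw'-u'w)$ satisfies $\eta'=-r^mu^pw$. Hence
$$\mathcal M\eta:=\Big(\frac{\eta'}{r^mu^{p+1}}\Big)'+\frac{\eta}{r^mu^2}=0 .$$
The polar angle of $(w/u,-\eta)$ is strictly increasing. At critical points of $u$, it lies on the same side of each multiple of $\pi$ as $\varphi$ does.

Let $\eta^a$ and $\eta^c$ be nontrivial solutions of $\mathcal M\eta=0$ vanishing at $a$ and $c$ respectively. It suffices to show that **$\eta^a$ has no zero in $(a,b]$ and at most one zero in $(b,c]$.**

Put $\eta_j=r^mu^{jp}u'$ and $A_j=\eta_j^2/(r^mu^{p+1})$, so that $\eta_j'/\eta_j=\theta/\sigma-j\sigma$. By (2), if $\mathcal M\eta=0$ then $h=\eta/\eta_j$ satisfies
$$(A_jh')'=B_jA_jh,\qquad B_j=(3j-1)\theta-2j\mu\sigma+j\Big(1+\frac2p-j\Big)\sigma^2 .\tag6$$
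If $\eta\not\equiv0$ vanishes at a critical point of $u$, then $h$ has a nonzero limit there and $h'\to0$.

We take $j=1/3$ and drop the index on $A$ and $B$. On $(a,b)$ we have $\sigma<0$, so $B>0$. Thus $h=\eta^a/\eta_{1/3}$, normalized by $h(a)=1$, is increasing, and $Ah'$ is positive and increasing. In particular $Ah'$ does not tend to zero at $b$. Therefore
$$\eta^a\ne0\ \text{ on }(a,b],\qquad (\eta^a)'/\eta^a>\eta_{1/3}'/\eta_{1/3}\ \text{ on }(a,b).\tag7$$
If $\eta^c$ has no zero in $(b,c)$, Sturm's separation theorem finishes the proof. Assume from now on that it has one.

### Step 2. Reflection about $b$

For the rest of this section a prime means $d/dt$. Unmarked quantities are evaluated at $r=b+t$, and those with subscript $-$ at $r=b-t$. Put
$$L=c-b,\qquad E=(1+t/b)^m,\qquad S=|\sigma|/3,\qquad \alpha=A'/A,\qquad \alpha_-=A_-'/A_- .$$

On both sides of $b$, the function $Z=r^{m/2}|u_r|$ solves
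$$Z''+\Big(f'(u)-\frac{m(m+2)}{4r^2}\Big)Z=0.$$
Since $u_{rrr}(b)>0$, we have $u>u_-$ for small $t$. As long as this holds, the potential is larger on the right, so $Z_-/Z$ increases from $1$. Then $|u_-'|>|u'|$, and $u>u_-$ persists. Hence $L<b-a$, and $|u_-'|\ge E|u'|$ on $(0,L)$.

Since $A=u^{-p/3-1}Z^2$, on $(0,L)$ we obtain
$$S_-\ge ES,\quad \alpha_-\ge\alpha,\quad B_-\ge|B|,\quad B_-\ge2\mu ES+2E^2S^2,\quad B\ge-2\mu S+2S^2.\tag8$$

### Step 3. The descending part

Let $t_2\in(0,L)$ be the time at which $u=1$. On $(0,t_2]$, the function $\xi=\theta/\sigma$ runs from $+\infty$ to $0$ and satisfies
$$\xi'=-1-\theta+\mu\xi-\xi^2 .$$
Let $t_1$ be the first time at which $\xi=\mu$. Put $\mu_1=\mu(t_1)$, $M=\mu_1^2$ and $E_1=E(t_1)$. The equation gives $\xi\le\mu_1$ on $[t_1,t_2]$. We need three estimates.

*(i) $M<4$.* Between $a$ and the next zero of $v$, the function $\kappa=-v_r/v$ runs from $0$ to $+\infty$ and satisfies $\kappa_r\le\kappa^2-\mu\kappa+1$. So $\mu<2$ somewhere in that interval.

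*(ii) $\mu_1E\sigma\le1$ on $(0,t_2]$.* We have $-pf\le p^{1-q}<1$. Integrating $(r^mu_r)_r=-r^mf$ from $a$ gives $p\mu_-|u_-'|\le1$. Also $E\sigma\le p|u'_-|$ and $\mu_1\le\mu_-$.

*(iii) $\log E_1\ge l:=6M/(3M+5)$, and $E_1\ge M$.* By (ii), on $(0,t_1]$ the function $Y=\mu/\xi$ satisfies
$$Y'\le\mu\,[\,1-Y+(Y^2+Y)/M\,].$$
Jensen's inequality gives
$$\log E_1=\int_0^{t_1}\mu\,dt\ge\int_0^1\frac{dY}{1-Y+(Y^2+Y)/M}\ge l.$$
The function $l-\log M$ decreases in $M$ and is positive at $M=4$, so $E_1\ge M$.

Now let $\omega$ be the logarithmic derivative of $\eta^c/\eta_0$. Since $B_0=-\theta\ge0$ on $[t_2,L)$, we have $\eta^c\neq0$ and $\omega\le0$ there. By (6),
$$\mathcal R\omega:=\omega'+\omega^2+\big(2\xi-\mu+(1+1/p)\sigma\big)\omega+\theta=0 .$$
On $[t_1,t_2]$ put $\bar\omega=\xi^2/(\mu_1E)$. By (ii) and (iii),
$$\mathcal R\bar\omega=\frac{\xi}{\mu_1E}\Big[-2-\frac\theta q+\xi\bar\omega+\mu_1E\sigma\Big]\le0 .$$
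Backward comparison gives $\eta^c\ne0$ and $\omega\le\bar\omega$ on $[t_1,t_2]$.

Write $y=\xi/\mu_1\in[0,1]$. Then
$$2+2\xi^2-\mu_1\xi-\Big(\frac2{\mu_1}+\frac{\mu_1}2\Big)\xi=2(1-y)+My\Big(2y-\frac32\Big)\ge0,$$
as one checks at $M=0$ and $M=4$. Hence $\bar\omega'\le-(2/\mu_1+\mu_1/2)\bar\omega$, and
$$\frac65\int_{t_1}^L\max(\omega,0)\,dt\le\frac{12M}{5(4+M)E_1}<\frac{l+l^2/2}{2E_1}\le\frac{E_1-1}{2E_1}\le\log\frac{2E_1}{1+E_1}.\tag9$$
The strict inequality is equivalent to $6M<25$.

### Step 4. A supersolution near the maximum

On $[0,t_1]$ let
$$\eta^*=r^mu^2\big[(r\sigma)'-u(b)\sigma/u\big].$$
There $\xi\ge\mu$, so $|u'|$ is nondecreasing and $u(b)-u\le t|u'|$. For $t>0$, the bracket equals $\sigma[r(\xi-\mu)+(r|u'|+u-u(b))/u]$, and at $t=0$ it equals $b\theta$. Thus $\eta^*>0$.

From (2) we get $\mathcal M(r^mu^2(r\sigma)')=-2\sigma/H$ and $\mathcal M(r^mu\sigma)=\theta\sigma/(uH)$. Hence $\mathcal M\eta^*<0$ on $(0,t_1]$.

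Define $e(\eta)=m/(2b)-\eta'(b)/\eta(b)$. Then $e(\eta^*)=(m-2)/(2b)\ge0$. By Step 3, the assumed zero of $\eta^c$ lies in $0<t<t_1$. Sturm comparison with $\eta^*$ shows that this zero is unique, that $\eta^c(b)\ne0$, and that $e(\eta^c)>e(\eta^*)\ge0$.

### Step 5. Comparing the two sides

Let $h=\eta^c/\eta_{1/3}$.

**Claim.** *There is $t^*\in(0,L]$ such that $h_-\ne0$ on $(0,t^*]$ and $h_-'(t^*)=0$.*

The claim finishes the proof. Indeed, by (7), at $r=b-t^*$ the logarithmic derivative of $\eta^a$ exceeds that of $\eta^c$. The second zero of $\eta^c$ after this point is $c$, so the second zero of $\eta^a$ lies beyond $c$.

Suppose the claim is false. Put $h^*=\eta^*/\eta_{1/3}$ and
$$x=h/h',\qquad x_-=-h_-/h_-',\qquad x^*=h^*/(h^*)' .$$
Then $x_-$ cannot blow up as long as it stays positive. We have
$$x'=1+\alpha x-Bx^2,\qquad x_-'=-1+\alpha_-x_-+B_-x_-^2,\qquad (x^*)'\ge1+\alpha x^*-B(x^*)^2 .$$
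Near $t=0$, $A$ is asymptotic to a multiple of $t^2$, and up to $O(t^3)$,
$$x=-t+e(\eta^c)t^2,\qquad x_-=t+e(\eta^c)t^2,\qquad x^*=-t+e(\eta^*)t^2 .$$

Let $d=x_--x$. As long as $t\le t_1$, $x_->|x|$ and $x^*$ is finite, (8) gives
$$(x_-+x)'\ge\alpha(x_-+x),\qquad d'\ge-2+\alpha d+\tfrac12Bd^2,$$
and therefore
$$(d+2x^*)'\ge\big[\alpha+\tfrac12B(d-2x^*)\big](d+2x^*).$$
Divide by $A$ and integrate from $0$. This shows that $(x_-+x)/A$ is positive and nondecreasing, and that $d\ge-2x^*>0$. These bounds keep $x$ and $x^*$ finite, so they persist up to $t_1$. Since $x$ crosses zero upward at the zero of $\eta^c$, we obtain $0<x<x_-$ at $t_1$.

For $t\ge t_1$ put $\rho=1/x=S+\omega$ and $\Theta=x/x_-$. Then $\Theta(t_1)<1$. As long as $\Theta\le E_1$, (8) yields
$$\Big(\log\frac{\Theta}{1+\Theta}\Big)'\le\rho-\frac{2S^2}\rho\le\frac65(\rho-S)=\frac65\,\omega .$$
The second inequality is $\rho^2-6S\rho+10S^2\ge0$. By (9), $\Theta$ never reaches $E_1$.

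Thus $0<1/x_-<E_1\rho$ on $[t_1,L)$. But $\rho\to0$ as $t\to L$, so the claim holds with $t^*=L$, a contradiction. ∎

## 4. A priori bounds for $p\ge p_{JL}$

From now on $N\ge11$, $p\ge p_{JL}$ and $\gamma>1$. Put $k=(\sqrt m-1)/2$ and $Q=k^2$. Then $\nu=2k(k+1)$, and the condition $p\ge p_{JL}$ reads $q\le Q$. Let
$$g(\tau)=\frac\tau{e^\tau-1},\qquad \tau=\frac{\beta r^2}{\nu^2},\qquad\bar\theta=\frac{\beta}{e^\tau-1},\qquad \bar u=\Big(1+\frac{\bar\theta}q\Big)^{q-1}.$$

We choose $\beta$, a radius $r_0\le\nu$ and a number $\theta_0\ge\bar\theta(r_0)$ as follows.

| $N$ | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|
| $\beta$ | 1.27 | 1.43 | 1.58 | 1.74 | 1.89 |
| $r_0$ | 3.85 | 4.27 | 4.8 | 5.5 | 6.5 |
| $\theta_0$ | 0.8282 | 0.779 | 0.678 | 0.525 | 0.337 |

For $N\ge16$ take
$$\beta=\frac{Q(2k+3)}{(k+1)^2}=2k-1+\frac1{(k+1)^2}\in(2,Q),\qquad r_0=\nu,\qquad\theta_0=g(\beta)<0.337 .$$
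Put $C=r_0^2\theta_0$, $s=r^2/r_0^2$ and $\mathcal V=r^2(1+\bar\theta)-\nu^2$. The function $\mathcal V$ is convex in $s$ and vanishes at $s=0$.

**Lemma 4.**

(a) *$\Delta\bar u+f(\bar u)\ge0$ on $(0,r_0]$.*

(b) *$C\le N$ for $N\ge15$. For all $N\ge11$, $C\le 2\nu+4.7$ and $\mathcal V\le Ns$ on $(0,r_0]$. For $N\le14$, $\mathcal V\le ms$ there.*

(c) *There is $\Psi>0$ on $(0,r_0)$ with $\ddot\Psi+\mathcal V\Psi\le0$, such that $\Psi$ and $\dot\Psi$ are bounded near $0$.*

*Proof.* (a) Let $\chi=1-e^{-\tau}$, $\varpi=q/\beta-1$ and $R=1+\varpi\chi$. We use the elementary bounds
$$1-\tau/2\le g\le1-\tau/2+\tau^2/12,\qquad \chi/2\le1-g\le\chi.$$
The expression $\Delta\bar u+f(\bar u)$ is a positive multiple of
$$\Delta\bar\theta+\frac{q-2}{q+\bar\theta}\,\bar\theta'^2+\bar\theta\Big(1+\frac{\bar\theta}q\Big),$$
and hence of $\nu^2R/q+4(q-2)g/R+8g+4\tau-2N$. So it suffices to show
$$T(q):=\frac{\nu^2R}q+\frac{4(q-2)g}R+8-2N\ge0 .$$

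At fixed $\tau$,
$$T'(q)=(1-\chi)\big[4(g+2\tau/\beta)R^{-2}-\nu^2q^{-2}\big].$$
Here $g+2\tau/\beta\le2.6$ by convexity on $[0,\beta]$. Also $\nu\ge3.25\beta$; for $N\ge16$ this follows from $\beta\le2k-0.8$. Since $R\ge q/\beta$ when $q\le\beta$, the function $T$ is nonincreasing for $q\le\beta$.

If $N\le15$, then $Q\le\beta\le Q(4k+6)/(k+2)^2$ and $Q<2$. It is enough to treat $q=Q$, where
$$\tfrac14RT=(k+1)^2\varpi\chi R+(2-Q)(R-g)\ge\chi\big[(2k+3)\varpi+1-Q/2\big]\ge0 .$$

If $N\ge16$, it is enough to treat $\beta\le q\le Q$. Then $g/R\ge1-q\chi/\beta$, which bounds $T$ below by an affine function of $\chi$. Its value at $\chi=0$ is $\nu^2/q+4q-2N$. Its value at $\chi=1$ is $[\nu^2-2N\beta+4q(\beta+2-q)]/\beta$. Both values decrease in $q$ on $[\beta,Q]$ and vanish at $q=Q$.

(b) For $N\le15$, use the table and convexity. For $N\ge16$ we have $\mathcal V(r_0)=C$, so it suffices to show $C\le N$. For $N=16,\dots,20$, direct evaluation gives $C<15,\ 16,\ 17,\ 18,\ 19$.

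For $N\ge21$ we have $\beta>2.6$ and $\nu\le(\beta+1)(\beta+3)/2$. Hence
$$\frac{\nu^2}N\le\frac\nu2-0.45\le\frac{\beta^2}4+\beta+0.3\le\sum_{i=0}^5\frac{\beta^i}{(i+1)!}\le\frac1{g(\beta)},$$
which is $C\le N$. The third inequality holds at $\beta=2.6$, and the difference of its two sides increases thereafter. Comparing coefficients also gives $(\beta+1)^2(\beta+3)^2\le192/g(\beta)$, so $C\le48$ in this range.

(c) Suppose $\mathcal V\le b_1s+b_2s^2$, where $b_i\ge0$ and $b_1+b_2/4\le j_{0,1}^2=5.783\ldots$ Then a weighted geometric mean of $J_0(j_{0,1}\sqrt s)$ and $J_0(j_{0,1}s)$ serves as $\Psi$.

For $N=11,\dots,15$, take $b_1=(1-\beta/2)r_0^2$ and $b_2=\beta^2r_0^4/(12\nu^2)$. This gives $b_1+b_2/4<5.78,\ 5.77,\ 5.76,\ 5.54,\ 5.47$.

For $16\le N\le20$, take $b_1=0$ and $b_2=\nu^2(1-\beta/2+\beta^2/12)<22$.

For $N\ge21$, we have $\mathcal V<0$ at $s=1/2$, because $g(1.3)<1/2$. By convexity $\mathcal V\le96(s-\frac12)_+$. Let $\Psi$ solve the equation with this larger potential, with $\Psi=1$ for $s\le1/2$. Then
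$$\Psi\ge1-24\int_{1/2}^1\Big(s-\frac12\Big)\log\frac1s\,\frac{ds}s>0.19 .\qquad∎$$

Let $z$ be the first zero of $v$, and put $V=r^2(1+\theta)$. Since $f(u)/v>1$ on $(0,z)$, Sturm's theorem gives $z<j_{\nu,1}$.

**Lemma 5.**

(a) *$w>0$ on $[0,r_0)$, $z>\max(r_0,N/2)$, and $(r^\nu v)'>0$ at $r_0$.*

(b) *On $[r_0,z]$ we have $\theta\le\theta_0$, $r^2\theta\le C$ and $V\le z^2$. If $N\le14$, then $V\le z^2$ on all of $(0,z]$.*

*Proof.* Let $D=r^\nu(\bar u-u)$. By Lemma 4(a) and the convexity of $f$, we have $\ddot D+\mathcal VD\ge0$. Near $0$, $D$ is positive, and $D,\dot D\to0$ because $\nu>2(q-1)$. So $\dot D\Psi-D\dot\Psi\ge0$ as long as $D>0$. Therefore $D>0$ on $(0,r_0)$, that is, $\theta<\bar\theta$. The same argument now applies to $r^\nu w$ and gives $w>0$.

The function $X=r\theta/\sigma$ satisfies
$$\dot X=X(N-X)-V,\qquad X(0)=N,\qquad X(z)=0,\tag{10}$$
and $X\le N$ on $(0,z)$. On $(0,r_0]$, the function $N/2+3.1-1.65s$ is a subsolution of (10). Indeed $V\le\nu^2+Ns$, and the concave function $m-Ns-(3.1-1.65s)^2+3.3s$ is positive at $s=0$ and $s=1$. Thus $z>r_0$ and $X(r_0)\ge\nu+2.45$. At $r_0$ it follows that
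$$-\frac{\dot v}v\le\frac VX\le\frac{\nu^2+2\nu+2}{\nu+2.45}<\nu,\qquad r\sigma=\frac{r^2\theta}X<2 .$$

Next, $(\log r^2\theta)^{\textstyle\cdot}=2-r^2H/X$. This is negative at any point of $[r_0,z)$ where $r^2\theta=C$, because $r_0^2+C/Q>2N$. Hence $r^2\theta\le C$ on $[r_0,z]$.

Similarly, $(r\sigma)^{\textstyle\cdot}=r^2\theta-2\nu r\sigma+(r\sigma)^2/p$ is at most $C-4\nu+4<0$ wherever $r\sigma=2$. Hence $r\sigma<2$ on $[r_0,z]$, and
$$\dot V=r^2\big(2+2\theta-Hr\sigma\big)>0$$
there. This gives $V\le V(z)=z^2$ on $[r_0,z]$.

At the first point where $X=N/2$, (10) gives $V\ge N^2/4$. This point lies in $(r_0,z)$, so $z>N/2$. Finally, for $N\le14$ we have $V\le\nu^2+m=N^2/4$ on $(0,r_0]$. ∎

## 5. The upper bound in (5)

**Proposition 6.** *The function $w$ has exactly one zero $\zeta$ in $(0,z]$, and $r_0\le\zeta<z$.*

This implies the upper bound in (5). Let $\psi$ be the polar angle of $(v,-v')$, so that $\psi(z)=\pi/2$ and $\psi(r_n)=n\pi$. The proposition gives $\varphi(z)-\pi<\psi(z)$. On $(z,r_1]$ we have $\Gamma<0$, so Sturm comparison gives $\varphi(r_1)<2\pi$. Now iterate Proposition 3 from $a=r_1$.

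*Proof of Proposition 6.* Since $\Gamma>0$ on $(0,z)$, the function $w$ has a first zero $\zeta<z$. By Lemma 5, $\zeta\ge r_0$. Put $h=-w/v$ and
$$P=r^m(v'w-vw')=r^mv^2h',\qquad\text{so that}\qquad P'=r^m\Gamma vw .\tag{11}$$
It suffices to show that $P>0$ on $[\zeta,z]$.

Let $t=r-r_0$ and $y=\sigma/\theta=r/X$. Then
$$y'=1-\mu y+(1+\theta)y^2,\qquad\theta'=-y\theta H,\qquad -v'/v=y(1+\theta-\Gamma)\ge y .$$
Since $\theta$ decreases on $(0,z)$, comparison in (10) gives
$$X(r)\le N-\frac{(1+\theta(r))\,r^2}{N+2}.\tag{12}$$
The function $f'$ is log-concave on $[1,\infty)$. So its mean value $f(u)/v$ is at least $\theta/\log(1+\theta)$, and on $[r_0,z)$ we obtain
$$\Gamma\le\frac\theta2+\frac{\theta^2}{12}\le\Big(\frac2\theta-\frac13\Big)^{-1}.\tag{13}$$

### The case $N\ge15$

Here $r_0=\nu$. We have $y\ge y_0:=J_{\nu+1}/J_\nu$, which solves $y_0'=(1-y_0)^2+(2-\mu)y_0$. The comparison (12), with $\theta\equiv0$, gives $y_0\ge13/23$ at $t=1/2$.

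The function $1-1/(t+1.8)$ solves $y'=(1-y)^2$ and equals $13/23$ at $t=1/2$. Since $2-\mu$ has the sign of $t-1/2$, comparison in both directions gives $y\ge y_0\ge1-1/(t+1.8)$ for $t\ge0$.

Using (13) and $\int_0^\infty(\mu-2)_+\,dt\le1/26$, we get
$$\Gamma\le0.178\Big(1+\frac t{1.8}\Big)e^{-t},\qquad r^mv(r)^2\int_{r_0}^r\frac{d\varrho}{\varrho^mv(\varrho)^2}\le e^{1/26}\,t\Big(1+\frac t{1.8}\Big).$$
After $\zeta$, and as long as $P>0$, we have $h>0$ and $P\le P(\zeta)$. So (11) gives
$$\frac{P}{P(\zeta)}\ge1-0.178\,e^{1/26}\int_0^\infty t\Big(1+\frac t{1.8}\Big)^2e^{-t}\,dt>0.05 .$$

### The case $11\le N\le14$

Define
$$\bar\mu=\frac{9.1+0.31t}{3.5+t},\qquad D=1.82-0.75t,$$
$$y_*=0.39+0.13t+0.01t^2+0.005t^3,\qquad c=0.04+0.08t+0.03t^2 .$$
For $t\ge0$ we have $\mu\le\bar\mu$. Indeed, the quadratic $(9.1+0.31t)(r_0+t)-m(3.5+t)$ has positive coefficients for $N=11$ and negative discriminant for $N=12,13,14$.

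The following three inequalities hold coefficient by coefficient:
$$10^3(3.5+t)(1-\bar\mu y_*+y_*^2-y_*')\ge(t-1.4)^2(14+21t+14.5t^2+1.7t^3),$$
$$10^2(3.5+t)(D-\bar\mu+2y_*)\ge t\,(t-2.35)^2(t+10.2),$$
$$c\,(y_*-D)+y_*^2-c'\ge0.0149-0.0378t+0.0444t^2 .$$
The right sides are nonnegative for $t\ge0$, and the last is positive. Thus
$$y_*'\le1-\mu y_*+y_*^2,\qquad\mu-2y_*\le D,\qquad c'<c(3y_*-\mu)+y_*^2.\tag{14}$$

By (12), $y>y_*+c\theta$ at $t=0$. At a point of equality, (14) would give
$$y'\ge y_*'+\theta\big[c(2y_*-\mu)+y_*^2\big]>y_*'+\theta(c'-cy_*)\ge(y_*+c\theta)'.$$
Hence $y\ge y_*+c\theta$ on $[r_0,z)$.

It follows that $G=2/\theta+2/q$ satisfies $G'=yG\ge y_*G+2c$. At $t=0$ the table gives $G\ge4$ and $2/\theta-1/3\ge2.08$. The polynomial
$$\Xi=2.08+1.64t+0.65t^2+0.18t^3+0.047t^4+0.011t^5$$
satisfies $\Xi'\le y_*(\Xi+1.92)+2c$ coefficientwise. By comparison $2/\theta-1/3\ge\Xi$, so $\Gamma\le1/\Xi$ by (13).

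Inequality (13) also gives $\theta\ge1.72\,\Gamma$. Therefore
$$-2v'/v-2y_*\ge\Gamma(1.44y_*+3.44c)\ge\Gamma K,\qquad K:=0.69+0.46t+0.11t^2 .$$

The function $x=h/h'$ vanishes at $\zeta$. While it is finite and nonnegative, it satisfies
$$x'=1+(\mu+2v'/v)x+\Gamma x^2\le1+Dx+\Gamma x(x-K).\tag{15}$$
Let $\bar x=t+t^2+0.2t^3+0.1t^4+0.04t^5$. Then
$$\bar x'-1-D\bar x\ge\mathcal A:=0.18t-0.47t^2+0.786t^3+0.168t^4+0.03t^6\ge0 .$$
Expanding and rounding the coefficients down gives
$$\frac{\mathcal A\,\Xi-\bar x(\bar x-K)}t\ge1-0.54t-0.32t^2+0.23t^3+0.2t^4-0.005t^6+0.01t^7-0.001t^8-0.0002t^9+0.0003t^{10}.$$
For $t\le1$ the right side is positive, since the negative coefficients have total modulus less than $1$. For $t\ge1$ it is the following sum of nonnegative terms:
$$(1-0.54t+0.08t^2)+t^2(0.2t^2+0.23t-0.4)+(t-1)(0.005t^6+0.0003t^9)+10^{-4}t^7(t^2-10t+50).$$

So $\bar x$ is a supersolution for (15), and $0\le x\le\bar x$ on $[\zeta,z)$. Then $P'/P=-\Gamma x$ is bounded, and $P>0$ on $[\zeta,z]$. ∎

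## 6. The lower bound in (5)

We show that the phase lead which $w$ gains over $v$ before $z$ exceeds everything it can lose afterwards. Put
$$\Omega=\sqrt{z^2-\nu^2},\qquad\epsilon=\frac{\nu-2}\Omega,\qquad x=\Omega\log\frac zr,$$
$$A=\frac{z^{\nu+1}|v'(z)|}\Omega,\qquad\delta=\frac{pAz^{2-\nu}}{(2\nu-1)\Omega}.$$
By Lemma 5, $\Omega>3$.

For $N\le14$, the bound $z<j_{\nu,1}$ and the tabulated values $j_{\nu,1}<8.183,\ 8.772,\ 9.356,\ 9.937$ give
$$\epsilon\ge0.365,\qquad(\nu-\tfrac12)/\Omega\ge0.585\qquad(N\le14).\tag{16}$$
Chambers' inequality $j_{\nu,1}<\sqrt{\nu+1}\,(\sqrt{\nu+2}+1)$ [8] gives $\Omega^2\le4\nu+3+2(\nu+1)\sqrt{\nu+2}$. Hence
$$\epsilon\ge0.52,\qquad(\nu-\tfrac12)/\Omega\ge0.7\qquad(N\ge15),\tag{17}$$
the worst case being $N=15$.

### Step 1. The amplitude is small

The functions $Y=r^\nu v$ and $W=r^\nu w$ solve
$$Y_{xx}+\frac{r^2f(u)/v-\nu^2}{\Omega^2}\,Y=0,\qquad W_{xx}+\frac{V-\nu^2}{\Omega^2}\,W=0 .\tag{18}$$
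By Lemma 5, both potentials are at most $1$ for $r_0\le r\le z$, and for all $r\le z$ if $N\le14$. They are nonnegative for $\nu\le r\le z$.

On the range where the upper bound holds, and for $0<x<\pi$, Sturm comparison gives $Y\ge A\sin x$ and $Y_x/Y\ge\cot x$. Since $Y_x<0$ at $r_0$, the radius $r_*$ corresponding to $x=\pi/2$ exceeds $r_0$.

If $p\ge2$, which is automatic for $N\le15$, then $pv\le\theta$. In general $\theta\ge p\log u$, so for $N\ge15$ we have $pv\le e^\theta-1\le1.2\,\theta$ on $[r_0,z]$. Evaluating at $r_*$ gives
$$pAz^{2-\nu}e^{\pi\epsilon/2}\le C',$$
where $C'=C$ for $N\le14$ and $C'=1.2N$ for $N\ge15$. Since $\epsilon e^{-\pi\epsilon/2}\le2/(\pi e)$,
$$\delta\le\frac{2C'}{\pi e(\nu-2)(2\nu-1)}\le\begin{cases}0.145,&N\le14,\\0.08,&N\ge15.\end{cases}\tag{19}$$

Moreover,
$$p|v'(z)|=(2\nu-1)\delta\,\Omega^2/z^3\le0.77\,\delta.$$
For $r\ge z$, the energy inequality gives $\int_1^uf\le v'(z)^2/2$. If $p\ge2$, this yields $pv\le0.112$. If $p<2$, it yields $u\ge0.9$, because $\delta\le0.08$ and $\int_1^{0.9}f\ge0.005(1+2\log0.9)$. In both cases $f''\le1.12\,p$ between $1$ and $u$. Thus, for $r\ge z$,
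$$|\theta|\le1.12\,p|v|,\qquad|f(u)/v-1|\le0.56\,p|v|,\qquad|\Gamma|\le0.56\,p|v| .\tag{20}$$

### Step 2. The gain

Let $\vartheta=\Omega\log(z/\zeta)$. Put $\vartheta_0=1.4\,\delta\le0.203$ if $N\le14$, and $\vartheta_0=1.3\,\delta\le0.104$ if $N\ge15$.

The radius $\zeta_0=ze^{-\vartheta_0/\Omega}$ exceeds $\nu$. For $N\ge15$ this follows from $\zeta_0>r_*>\nu$. For $N\le14$ it follows from $z>\nu+1$ and $\Omega>3$.

We claim that $\vartheta>\vartheta_0$. Suppose not, and let $B=W_x(\vartheta)>0$. By (18), $W\ge B\sin(x-\vartheta)$ on $[\vartheta,\pi]$ if $N\le14$, and on $[\vartheta,\pi/2]$ if $N\ge15$. By concavity, $Y\le A\vartheta$ at $x=\vartheta$. So (11) gives
$$AB\,\Omega\,\vartheta\ge P(\zeta)=\int_0^\zeta r^m\,\Gamma v\,w\,dr,\qquad\text{where}\quad\Gamma v=\int_0^v\varrho\, f''(1+\varrho)\,d\varrho.\tag{21}$$
Below we extend the integrals to $0\le x\le\vartheta$. The integrand is negative there, so this only weakens the bounds.

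*If $N\le14$*, then $\Gamma v\ge pv^2/2$. From (21),
$$\frac\vartheta\delta\ge\frac{\nu-\frac12}\Omega\int_0^\pi e^{\epsilon x}\sin^2x\,\sin(x-\vartheta)\,dx=\frac{\nu-\frac12}\Omega\Big(\cos\vartheta+\frac\epsilon3\sin\vartheta\Big)\int_0^\pi e^{\epsilon x}\sin^3x\,dx .$$
The factor in parentheses is at least $1$, because $\tan(\vartheta/2)\le\epsilon/3$. The last integral increases in $\epsilon$ and equals $6(e^{\pi\epsilon}+1)/[(1+\epsilon^2)(9+\epsilon^2)]$. By (16), $\vartheta/\delta\ge0.585\cdot2.404>1.4$, a contradiction.

*If $N\ge15$*, then $v\le0.405$ on $[r_*,z]$. There Jensen's inequality gives
$$\Gamma v\ge p\int_0^v\frac{\varrho\,d\varrho}{1+\varrho}\ge\frac{pv^2/2}{1+2v/3}\ge0.78\,\frac{pv^2}2 .$$
On $(0,r_*)$, both $w$ and $\Gamma v$ decrease, so we bound them below by their values at $r_*$. From (21),
$$\frac\vartheta\delta\ge0.78\Big[\frac{\nu-\frac12}\Omega\int_0^{\pi/2}e^{\epsilon x}\sin^2x\,\sin(x-\vartheta)\,dx+\frac{\nu-\frac12}N\,e^{\pi\epsilon/2}\cos\vartheta\Big].$$
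The weight $\sin^3x$ on $(0,\pi/2)$ has mass $2/3$ and barycentre $7/6$. By Chebyshev's and Jensen's inequalities for this weight, the integral is at least $\frac23e^{7\epsilon/6}(\cos\vartheta-\frac12\sin\vartheta)$. By (17), $\vartheta/\delta\ge0.78\,(0.80+0.89)>1.3$, again a contradiction.

Thus $\zeta<\zeta_0$.

### Step 3. The loss

Let $\tilde w$ solve the linearized equation with $\tilde w(\zeta_0)=0$ and $\tilde w'(\zeta_0)<0$. On $[\zeta_0,z]$ the potential in (18) lies in $[0,1]$. So $\tilde w<0$ on $(\zeta_0,z]$, and
$$0<\frac{(r^\nu\tilde w)^{\textstyle\cdot}}{r^\nu\tilde w}\le\frac\Omega{\vartheta_0}\quad\text{at }z.\tag{22}$$

For $r\ge z$ put $\hat v=r^{m/2}v$, $\hat w=r^{m/2}\tilde w$ and $\omega^2=1-(\nu^2-\frac14)/r^2$. Then
$$\hat v''+(\omega^2+f(u)/v-1)\hat v=0,\qquad\hat w''+(\omega^2+\theta)\hat w=0 .$$
Define the Sonine amplitudes by $\mathcal N_v^2=\hat v^2+\hat v'^2/\omega^2$ and $\mathcal N_w^2=\hat w^2+\hat w'^2/\omega^2$. Let
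$$\tilde P=r^m(v'\tilde w-v\tilde w'),\qquad\Pi=(\omega\,\mathcal N_v\mathcal N_w)(z).$$
Since $z^2\omega(z)^2=\Omega^2+\frac14$, (22) and the Cauchy–Schwarz inequality give
$$\frac{\tilde P(z)}\Pi=\frac{|\hat w(z)|}{\mathcal N_w(z)}\ge\frac{\vartheta_0}{\sqrt{1+2\vartheta_0^2}}\ge\begin{cases}1.34\,\delta,&N\le14,\\1.28\,\delta,&N\ge15.\end{cases}\tag{23}$$

Set
$$I(r)=\frac{0.56\,p}{\omega(z)}\int_z^r\varrho^{-m/2}\mathcal N_v\,d\varrho .$$
Since $\omega$ increases, (20) gives $\mathcal N_v\le\mathcal N_v(z)e^{I/2}$ and $\mathcal N_w\le\mathcal N_w(z)e^{I}$. Inserting the first bound into $I'$ and integrating yields $1-e^{-I/2}\le0.56\,\delta$.

By (11) and (20), $|\tilde P'|\le\Pi\,I'e^{3I/2}$. Hence, using (19),
$$\frac1\Pi\int_z^\infty|\tilde P'|\,dr\le\frac23\big[(1-0.56\,\delta)^{-3}-1\big]\le\begin{cases}1.33\,\delta,&N\le14,\\1.23\,\delta,&N\ge15.\end{cases}$$
Comparing with (23), we conclude that $\tilde P>0$ on $[z,\infty)$.

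Let $\tilde\varphi$ be the polar angle of $(\tilde w,-\tilde w')$ with $\tilde\varphi(\zeta_0)=\pi/2$. Then $\tilde\varphi(z)>\psi(z)$, and the two angles cannot meet afterwards because $\tilde P\ne0$. Since $\zeta<\zeta_0$, we also have $\varphi>\tilde\varphi$. Therefore
$$\varphi(r_n)>\psi(r_n)=n\pi\qquad\text{for all }n\ge1.$$
This completes the proof of (5), and hence of Theorem 2. ∎
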